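\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Assumption}{Assumption}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\MOM}{\mathrm{MOM}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{Robust learning at the Gaussian minimax rate in every convex class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Median-of-means estimators learn in a convex class at rate $\sigma^2K/N$, with probability $1-e^{-cK}$, from $N$ heavy-tailed observations containing of the order of $K$ outliers, once $K$ exceeds a threshold given by Rademacher complexities. We identify the best possible threshold for the estimation error when the $L^2$ norm is known up to constants. For every convex class, it is the threshold of the best estimator for uncorrupted Gaussian data. Only first and second moments are used, the class may be unbounded, and it need not contain the regression function. The proof rests on a device that turns any Gaussian test into a test for all distributions with bounded second moments.

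We also bound the excess risk and the error in a regularization norm by Gaussian widths in place of Rademacher complexities. For proper learning in a convex class of dimension at most $N$, we show that this bound on the excess risk is optimal. Finally, we prove that these results become false if the $L^2$ norm is unknown.
\end{abstract}

\section{Introduction}

Large datasets are rarely clean. Some observations have heavy tails, others have been altered, and one bad point can ruin a least-squares fit. Lecu\'e and Lerasle \cite{LL} asked for which distributions one can learn as accurately as in the Gaussian model, and how many outliers this accuracy can withstand. This paper addresses both questions for an arbitrary convex class.

\subsection{Robust regression: state of the art}

Let $f^*$ minimize the quadratic risk over a convex class $F$, and let $|\cO|$ of the $N$ observations be outliers. The main theorem of \cite{LL} says in essence that, under a small-ball condition and a second moment condition on the noise, a minmax median-of-means (MOM) estimator satisfies
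\begin{equation}\label{eq:LL}
\|\hat f-f^*\|_{L^2}^2\lesssim \frac{\sigma^2K}{N}\quad\text{with probability }1-4e^{-cK},\qquad \max(K^*,8|\cO|)\le K\le cN .
\end{equation}
It also bounds the excess risk and the error in a regularization norm. The class enters through the threshold $K^*$, which is defined by localized Rademacher complexities. The same complexities govern MOM tournaments \cite{LM} and trimmed-mean estimators \cite{OR}.

Under heavy tails these complexities can be much larger than their Gaussian counterparts, and three lines of work avoid them.
\begin{itemize}
\item Depersin \cite{Dep} uses the VC dimension, for linear and sparse regression.
\item Bartl and Mendelson \cite{BM} treat general convex classes. Their bound is the maximum of Gaussian width fixed points and a global entropy term. They assume that $L^2$ distances are known up to constants, that the $L^4$ and $L^2$ norms are equivalent, and that there are no outliers.
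\item Li and Neykov \cite{LN} also assume a known norm. They characterize the minimax risk under contamination by local entropy, for bounded star-shaped classes with exponentially integrable squared increments, when $F$ contains the regression function.
\end{itemize}
Misspecified problems can obey different rates \cite{RST}, and the optimal threshold in \eqref{eq:LL} was not known for them.

\subsection{Contributions}

\subsubsection{The optimal threshold}

Theorem~\ref{thm:main} shows that if \emph{any} estimator attains the accuracy and confidence of \eqref{eq:LL} on clean Gaussian data at some level $K_0$, then these are attainable on heavy-tailed corrupted data at every level $K\ge K_0$. Gaussian data are a special case, so this is optimal for each class. The improvement over bounds by Gaussian widths can be polynomial in $N$.

Theorem~\ref{thm:width} is explicit. It gives the three conclusions of \cite[Theorem~1]{LL} with a truncated chaining functional, at most of the order of the Gaussian width, in place of both Rademacher complexities. Compared with \cite{BM}, it needs neither fourth moments nor global entropy, and it allows outliers and regularization. Proposition~\ref{prop:lower} gives a matching lower bound on the excess risk in dimension at most $N$. Proposition~\ref{prop:norm} shows that knowledge of the norm, assumed here and in \cite{BM,LN}, cannot be dispensed with.

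\subsubsection{Our estimators}

We aggregate pairwise tests in the manner of Le Cam and Birg\'e \cite{Bir}. The novelty is in the tests of Theorem~\ref{thm:main}. The power function of a Gaussian test is an entire function of the mean, so it has an unbiased estimator, a sum of $U$-statistics, from a sample of Poisson size. We show that the second moment of this estimator is at most that of the Gaussian test, whatever the tails. This is a comparison between the Wiener and Poisson chaos expansions; see \cite{LP} for the latter.

Outliers are then handled by examining all subsamples. Related links between high confidence, subsampling and robustness appear in \cite{GH,BV}. Chaining with robust one-dimensional estimators is an idea of \cite{BM}, and our VC argument for MOM follows \cite{Dep}.

\subsubsection{Limitations}

Unlike \cite{LL}, we take the informative data to be identically distributed, and we impose uncentered second moment bounds on the span of $F$. Regularization requires a mild condition at large scales (Definition~\ref{def:flat}). Unlike \cite{BM}, we need a known bound on the noise level. We make no claim of computational efficiency. The optimal \emph{excess risk} in dimension larger than $N$ remains open.

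\medskip
Section~\ref{sec:setting} describes the setting. Section~\ref{sec:results} states the results and Section~\ref{sec:proofs} proves them. Appendix~\ref{sec:examples} contains examples and Appendix~\ref{sec:optimality} the lower bounds.

\section{Setting}\label{sec:setting}

Let $(X,Y)$ have law $P$ on $\mathcal X\times\R$, with $PY^2<\infty$, and let $F$ be a convex class of functions on $\mathcal X$. Put
\[
\ell_f=(Y-f(X))^2,\qquad R(f)=P\ell_f,\qquad f^*\in\operatorname*{argmin}_{f\in F}R(f),\qquad \zeta=Y-f^*(X).
\]
By convexity, $P[\zeta(f-f^*)]\le0$ for all $f\in F$.

The \emph{clean sample} consists of $N$ independent copies of $(X,Y)$. An adversary inspects it and replaces at most $|\cO|$ points by arbitrary ones. All our events depend on the clean sample only, and on them the conclusions hold for every such corruption. Probabilities are inner probabilities where necessary.

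The statistician knows an inner product on $\mathrm{span}(F)$, whose norm $\|\cdot\|$ serves as a proxy for the $L^2$ norm. For isotropic linear regression it is the Euclidean norm. We assume that the completion $H$ is separable and that $F$ is closed in $H$, and we fix an orthonormal basis $(e_j)\subset\mathrm{span}(F)$. We write $B(g,u)$ for closed balls of $H$ and $G$ for a sequence of independent standard Gaussian coordinates. A set is \emph{$u$-separated} if its pairwise distances exceed $u$.

For $I\subset[N]$, $P_I$ is the empirical mean over $I$. For odd $J\le N$, $\MOM_J(\varphi)$ is the median of the means $P_I\varphi$ over $J$ fixed disjoint blocks of size $\lfloor N/J\rfloor$. In particular $\MOM_J(-\varphi)=-\MOM_J(\varphi)$.

\section{Assumptions and main results}\label{sec:results}

\subsection{Assumptions}

Let $\theta\ge2$ and $\sigma>0$ be known. The following are the counterparts of Assumptions~1--3 of \cite{LL}.

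\begin{Assumption}\label{a1}
For all $h\in\mathrm{span}(F)$, $\|h\|_{L^2}\le\theta\|h\|$.
\end{Assumption}
\begin{Assumption}\label{a2}
For all $h\in\mathrm{span}(F)$, $P[\zeta^2h^2]\le\sigma^2\|h\|^2$.
\end{Assumption}
\begin{Assumption}\label{a3}
For all $f\in F$, $\|f-f^*\|\le\theta\|f-f^*\|_{L^1}$.
\end{Assumption}

Assumption~\ref{a2} follows from Assumption~\ref{a1} if $\E[\zeta^2|X]\le\sigma^2/\theta^2$. Each $h\in H$ is the limit of a sequence in $\mathrm{span}(F)$ with summable increments. This sequence converges almost surely under Assumption~\ref{a1}, which gives $h$ a version that does not depend on $P$. Using an algebraic basis, we choose these versions linear in $h$. Assumptions~\ref{a1} and~\ref{a2} then extend to $H$.

\subsection{Complexity measures and minimax rates of convergence}

The \emph{Gaussian model} of $F$ is the set of centered jointly Gaussian laws of $((X_j)_j,Y)$ that satisfy Assumptions~\ref{a1}--\ref{a3} with the constants $2$ and $\sigma$, where $h(X)=\sum_j\ip{h,e_j}X_j$. It includes misspecified laws.

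\begin{Definition}
Let $A\ge1$. An integer $K_0\ge5$ is an \textbf{$A$-Gaussian level} of $F$ if some estimator based on $N$ clean observations satisfies, for every law in the Gaussian model,
\[
\mathbb P\big(\|\hat f-f^*\|^2\le A\sigma^2K_0/N\big)\ge1-e^{-K_0}.
\]
\end{Definition}

Our explicit bounds use the functional
\[
\gamma_N(T)=\inf_{(T_n)}\ \sup_{t\in T}\sum_{n\ge0:\,2^n\le N}2^{n/2}\,\mathrm{dist}(t,T_n),\qquad T_n\subset H,\quad |T_n|\le2^{2^n}.
\]
It is monotone, homogeneous and translation invariant. Talagrand's majorizing measure theorem \cite{Tal} gives $\gamma_N(T)\le Cw(T)$, where $w(T)=\E\sup_{t\in T}\ip{G,t}$ is the Gaussian width and $C$ is absolute.

\subsection{The sparsity equation}

Let $\Psi$ be a regularization norm on $\mathrm{span}(F)$ and let
\[
B_{\rm reg}(g,\rho,r)=\{f\in F:\Psi(f-g)\le\rho,\ \|f-g\|\le r\}.
\]
Let $\Gamma_g(\rho)$ be the union of the subdifferentials of $\Psi$ at the points within $\Psi$-distance $\rho/20$ of $g$. As in \cite{LeM,LL}, the pair $(\rho,r)$ satisfies the \emph{sparsity equation at $g$} if
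\[
\sup_{z\in\Gamma_g(\rho)}z(f-g)\ge 4\rho/5\qquad\text{for all }f\in F\text{ with }\Psi(f-g)=\rho,\ \|f-g\|\le r .
\]

\begin{Definition}\label{def:flat}
A set $S\subset H$ is \textbf{$d$-flat} if it lies within distance $\sigma e^N$ of a union of at most $e^d$ affine subspaces of dimension at most $d$.
\end{Definition}

Every set of diameter at most $\sigma e^N$ is flat, and so are the sets of approximately sparse vectors in Appendix~\ref{sec:examples}.

\subsection{Main results}

\begin{Theorem}\label{thm:main}
For every $A\ge1$ there are $c,C>0$, depending only on $\theta$ and $A$, with the following property. Let $K_0$ be an $A$-Gaussian level of $F$. There is an estimator $\hat f\in F$, depending on neither $K$ nor $|\cO|$, such that under Assumptions~\ref{a1}--\ref{a3}, for all $K\in[\max(K_0,|\cO|),cN]$, with probability at least $1-e^{-K}$,
\[
\|\hat f-f^*\|^2\le C\,\frac{\sigma^2K}{N}.
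\]
\end{Theorem}

\begin{Remark}[optimality]
Suppose that this conclusion can be achieved at an integer level $K\ge5$ in all problems that share the pair $(F,\|\cdot\|)$. It then holds in the Gaussian model, so $K$ is a $C$-Gaussian level. Up to the constant in the accuracy, the heavy-tailed corrupted problem and the clean Gaussian problem therefore have the same threshold. The first $K_0$ outliers cost nothing. Beyond them the rate is $\sigma^2|\cO|/N$, which cannot be improved under second moment assumptions \cite{OR,LN}.
\end{Remark}

\begin{Theorem}\label{thm:width}
There are $c,C>0$, depending only on $\theta$, with the following property. Let $K_0\ge5$ and $r^2=\sigma^2K_0/N$. Let $S\subset F$ be a known set containing $f^*$, and assume one of the following.
\begin{itemize}
\item[(a)] $S=F$, and $\gamma_N(F\cap B(g,r))\le\sqrt N r^2/\sigma$ for all $g\in F$.
\item[(b)] $S$ is $K_0$-flat and, for some $\rho>0$ and all $g\in S$, the pair $(\rho,r)$ satisfies the sparsity equation at $g$ and $\gamma_N(B_{\rm reg}(g,\rho,r))\le\sqrt N r^2/\sigma$.
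\end{itemize}
Grant Assumptions~\ref{a1}--\ref{a3}. For each $K\in[\max(K_0,|\cO|),cN]$ there is an estimator $\hat f\in S$ such that, with probability at least $1-e^{-K}$,
\[
\|\hat f-f^*\|^2\le C\frac{\sigma^2K}N,\qquad R(\hat f)\le R(f^*)+C\frac{\sigma^2K}N,
\]
and, in case (b), $\Psi(\hat f-f^*)\le C\rho\sqrt{K/K_0}$.
\end{Theorem}

\section{Proofs}\label{sec:proofs}

The constants $c,C$ may change from line to line. They never depend on $F$, $N$, $K$ or $\sigma$. We may assume $K_0\le cN$ with $c$ as small as we wish. Hence $N$ is large and $\sigma\sqrt{K_0/N}$ is a small multiple of $\sigma$.

\subsection{From Gaussian tests to robust tests}

For $z\in\R^d$, let $\partial_z$ be the derivative in the direction $z$.

\begin{Lemma}\label{lem:transfer}
Let $\epsilon,t>0$, let $\phi:\R^d\to[0,1]$ be measurable, and put $M(x)=\E\phi(x+\epsilon G)$ and
\[
U_\phi(z_1,\dots,z_n)=\Big[\prod_{i=1}^n\big(1+t^{-1}\partial_{z_i}\big)M\Big](0).
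\]
Let $Z_1,Z_2,\dots$ be i.i.d.\ with mean $m$ and $\Sigma=\E Z_1Z_1^\top\preceq\frac12t\epsilon^2\,\mathrm{Id}$. Let $n$ be an independent Poisson variable of mean $t$. Then
\[
\E\, U_\phi(Z_1,\dots,Z_n)^2\le\E\,\phi(m+\epsilon G)^2 .
\]
\end{Lemma}

\begin{proof}
By Gaussian integration by parts, the Hermite coefficients of $\phi(x+\epsilon G)$ are given by the derivatives of $M$ at $x$. Parseval's identity then reads
\begin{equation}\label{eq:parseval}
\sum_{k\ge0}\frac{\epsilon^{2k}}{k!}\|D^kM(x)\|_{HS}^2=\E\phi(x+\epsilon G)^2\le1\qquad(x\in\R^d).
\end{equation}
In particular, $M$ and its derivatives equal their Taylor series everywhere.

Now $U_\phi^2$ is the value at $x=y=0$ of $\prod_i(1+t^{-1}\partial^x_{Z_i})(1+t^{-1}\partial^y_{Z_i})$ applied to $M(x)M(y)$. Given $n$, this operator has expectation $(1+\mathcal L/t)^n$, where
\[
\mathcal L=\partial^x_m+\partial^y_m+t^{-1}\sum_{j,l}\Sigma_{jl}\,\partial^x_j\partial^y_l .
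\]
Since $\E\binom nj=t^j/j!$, averaging over $n$ gives $e^{\mathcal L}$, that is,
\[
\E U_\phi^2=\sum_{a,b,k\ge0}\frac{\ip{\partial_m^aD^kM(0),\ \Sigma^{\otimes k}\partial_m^bD^kM(0)}}{a!\,b!\,k!\,t^k}.
\]
To justify the rearrangement, use \eqref{eq:parseval} and $\binom{a+k}k\le3^a(3/2)^k$. They bound the general term in absolute value by
\[
\frac{(\|m\|/\epsilon)^{a+b}}{\sqrt{a!\,b!}}\,2^{-k}\sqrt{\binom{a+k}k\binom{b+k}k}\le\frac{(\sqrt3\|m\|/\epsilon)^{a+b}}{\sqrt{a!\,b!}}\Big(\frac34\Big)^k,
\]
which is summable. Summing over $a$ and $b$ moves the base point from $0$ to $m$:
\[
\E U_\phi^2=\sum_k\frac{\ip{D^kM(m),\Sigma^{\otimes k}D^kM(m)}}{k!\,t^k}\le\sum_k\frac{\epsilon^{2k}}{k!}\|D^kM(m)\|_{HS}^2 .
\]
Conclude with \eqref{eq:parseval}.
\end{proof}

\begin{Lemma}\label{lem:robust}
Let $\cM_0,\cM_1\subset H$ be bounded and let $0<Q\le N$. Suppose that a randomized test based on $m+\epsilon G$ decides between $m\in\cM_0$ and $m\in\cM_1$ with both error probabilities at most $e^{-Q}$. Then there is a test based on $N$ sequences $Z_1,\dots,Z_N$ with the following property.

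Let $Z_1^\circ,\dots,Z_N^\circ$ be i.i.d.\ random sequences with mean $m\in\cM_0\cup\cM_1$ such that $\E\ip{Z_1^\circ,h}^2\le N\epsilon^2\|h\|^2/16$ for all finitely supported $h$. With probability at least $1-36e^{-Q/2}$, the test is correct on every sample that differs from $(Z_i^\circ)$ in at most $Q/4$ entries.
\end{Lemma}

\begin{proof}
Let $\phi$ be the Gaussian test, and let $\phi_d$ be its conditional expectation, under $m=0$, given the first $d$ coordinates. By the Cameron--Martin formula and Cauchy--Schwarz,
\[
\E_m|\phi-\phi_d|\le e^{\|m\|^2/(2\epsilon^2)}\big(\E_0|\phi-\phi_d|^2\big)^{1/2}\longrightarrow0
\]
uniformly on bounded sets. We may thus assume that $\phi$ depends on finitely many coordinates and has errors at most $2e^{-Q}$.

Take $t=N/8$ and $\psi=\mathbf 1\{U_\phi>1/2\}$. Since $U_{1-\phi}=1-U_\phi$, Lemma~\ref{lem:transfer} applied to $\phi$ and to $1-\phi$ shows that $\psi$ has errors at most $8e^{-Q}$ on a clean sample of Poisson size $n$. Also $\mathbb P(n>N)\le(e/8)^N\le e^{-Q}$.

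Let $\lambda$ be the law of a uniformly chosen subset $I\subset[N]$ of size $\min(n,N)$, and let $q=\lfloor Q/4\rfloor$. We have $n\le N/4$ with probability at least $1/2$, and $2q\le N/2$. Hence
\begin{equation}\label{eq:avoid}
\lambda(I\cap O=\emptyset)\ge\tfrac12\,4^{-q}\qquad\text{whenever }|O|\le2q .
\end{equation}
By Markov's inequality, outside an event of probability $9\cdot4^{q+1}e^{-Q}\le36e^{-Q/2}$,
\begin{equation}\label{eq:good}
\lambda\big(\psi(Z^\circ_I)\text{ is wrong}\big)<4^{-q-1}.
\end{equation}

Decide in favor of $\cM_0$ if and only if some $O'\subset[N]$ with $|O'|\le q$ satisfies
\[
\lambda\big(I\cap O'=\emptyset,\ \psi(Z_I)=1\big)<4^{-q-1}.
\]
Assume \eqref{eq:good}, and let $O$ be the set of altered entries. If $m\in\cM_0$, the choice $O'=O$ works. If $m\in\cM_1$, then \eqref{eq:avoid} applied to $O\cup O'$ shows that the left side is at least $\frac124^{-q}-4^{-q-1}=4^{-q-1}$ for every $O'$.
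\end{proof}

\subsection{From tests to statistical performance}

We first control a single block.

\begin{Lemma}\label{lem:block}
Let $I$ be a clean block of size $b$ and let $g,h\in H$. With probability at least $9/10$, both of the following hold:
\begin{enumerate}
\item $\big|P_I[(Y-g)h]-P[\zeta h]\big|\le\big(6\sigma/\sqrt b+30\theta^2\|g-f^*\|\big)\|h\|$;
\item $P_Ih^2\ge\|h\|^2/(16\theta^2)$, provided $b\ge480\theta^4$ and $h$ is within $\|h\|/(4\theta^2)$ of $F-f^*$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For the first claim, apply Chebyshev's inequality to $\zeta h$ and Markov's inequality to $|(f^*-g)h|$. For the second, Assumptions~\ref{a1} and~\ref{a3} give $\|h\|_{L^1}\ge\|h\|/(2\theta)$. By Chebyshev's inequality, $P_I|h|\ge\|h\|/(4\theta)$ except with probability $16\theta^4/b$. Each of these three events fails with probability at most $1/30$.
\end{proof}

By Hoeffding's inequality, with probability at least $1-e^{-J/25}$ these conclusions hold on $3J/4$ of the $J$ clean blocks. They then hold on a strict majority of the observed blocks if $|\cO|<J/4$.

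Put $C_0=1000\theta^4$ and $L_0=16C_0$. The next proposition is common to both theorems.

\begin{Proposition}\label{prop:agg}
Let $a,C_1,L\ge1$, $c_1>0$, $r=a\sigma\sqrt{K_0/N}$ and $f^*\in S\subset F$. Assume that $S$ is convex or $K_0$-flat, and that the following hold.
\begin{itemize}
\item[(E)] For all $g\in S$ and $u\ge r$, the set $S\cap B(g,u)$ is covered by $e^{C_1K_0}$ balls of radius $u/2$ centered in $S$.
\item[(T)] For all $g,g'\in S$ whose distance $\delta$ lies in $[Lr,L_0\sigma]$, there is a test that selects one of the two. If one of them is within $r$ of $f^*$, then with probability at least $1-e^{-c_1N\delta^2/\sigma^2}$ it is selected whenever $|\cO|\le c_1N\delta^2/\sigma^2$.
\end{itemize}
For $u\ge r$, let $\cN_u$ be a fixed maximal $u$-separated subset of $S$. There is an estimator $\hat g\in\cN_r$ such that, for all $K\in[\max(K_0,|\cO|),cN]$, with probability at least $1-e^{-K}/2$,
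\[
\|\hat g-f^*\|\le C\sigma\sqrt{K/N}.
\]
Here $c,C$ depend only on $\theta,a,C_1,L,c_1$.
\end{Proposition}

\begin{proof}
Iterating (E) gives
\begin{equation}\label{eq:count}
|\cN_u\cap B(g,\lambda u)|\le(4\lambda)^{2C_1K_0}\qquad(g\in S,\ u\ge r,\ \lambda\ge1).
\end{equation}

\paragraph{Step 1: a convex $S$ is $6C_1K_0$-flat.}
Let $k=\lceil2C_1K_0\rceil$. By (E) and a volume comparison, $S$ contains no $k$-dimensional ball of radius $r$. Fix $g\in S$ and $l>0$. Choose a $k$-simplex in $S\cap B(g,l)$ whose volume is at least half the supremum, and let $\Delta$ be its smallest height. The simplex contains a ball of radius $\Delta/(k+1)$, so $\Delta<(k+1)r$. By near-maximality, every point of $S\cap B(g,l)$ is within $2\Delta$ of the affine hull of the corresponding facet. Hence there is an orthogonal projection $\Pi_l$ of rank less than $k$ with
\[
\ip{(\mathrm{Id}-\Pi_l)x,x}\le16(k+1)^2r^2\qquad\text{for all }x\in S\cap B(g,l)-g .
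\]
If all the volumes vanish, this is trivial.

A cluster point $\Pi$ of $\Pi_l$ in the weak operator topology, as $l\to\infty$, satisfies the same inequality on all of $S-g$. It also satisfies $0\preceq\Pi\preceq\mathrm{Id}$ and $\mathrm{tr}\,\Pi\le k$. Its eigenvectors with eigenvalue at least $1/2$ span a space of dimension at most $2k$, and $S-g$ lies within $6(k+1)r\le\sigma e^N$ of that space.

\paragraph{Step 2: a crude selection rule.}
Let $\Delta\ge\sigma$. Let $\cE$ be a deterministic subset of a union of at most $e^d$ affine subspaces of dimension at most $d$, where $1\le d\le cN$. Suppose that every point of $\cE$ is within $\Delta$ of $F$, and that some $g^*\in\cE$ is within $\Delta$ of $f^*$. Let $J$ be the largest odd integer with $\lfloor N/J\rfloor\ge480\theta^4$.

Take $g\in\cE$ such that $h=g-g^*$ has $\|h\|\ge C_0\Delta$. By Lemma~\ref{lem:block} and $|P[\zeta h]|\le\sigma\|h\|$, a clean block satisfies, with probability at least $9/10$,
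\[
P_I(\ell_g-\ell_{g^*})=P_Ih^2-2P_I[(Y-g^*)h]\ge\|h\|\Big(\frac{\|h\|}{16\theta^2}-62\theta^2\Delta\Big)>0 .
\]
On each subspace the left side is a quadratic polynomial in $g$. By Warren's theorem \cite{War}, $J\ge d$ quadratic polynomials in $d$ variables have at most $(CJ/d)^d$ sign patterns. The Vapnik--Chervonenkis inequality \cite[Theorem~12.5]{DGL} therefore bounds the probability that some such $g$ is positive on fewer than $3J/4$ clean blocks by
\[
8e^d(CJ/d)^de^{-(0.15)^2J/32}\le e^{-cN}.
\]
Outside this event, $\MOM_J(\ell_g-\ell_{g^*})>0$ for all these $g$, since $|\cO|<J/4$.

Now let $\cE'\subset\cE$ be any set containing $g^*$, possibly data dependent. Choose $\tilde g\in\cE'$ such that $\MOM_J(\ell_g-\ell_{\tilde g})>0$ for all $g\in\cE'$ with $\|g-\tilde g\|\ge C_0\Delta$. The point $g^*$ qualifies. By antisymmetry, any qualifying point is within $C_0\Delta$ of $g^*$, hence within $2C_0\Delta$ of $f^*$.

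\paragraph{Step 3: localization.}
Apply Step~2 with $\Delta=\sigma e^N$ and with $\cE'=\cE$ equal to the set of points within $\Delta$ of $F$ in the subspaces given by flatness. This locates $f^*$ within $2C_0\sigma e^N$.

Suppose that $\|\tilde g-f^*\|\le u$ for some $u\ge4C_0\sigma$. Apply Step~2 again with
\[
\Delta=u/(4C_0),\qquad\cE=\cN_\Delta\cap B(f^*,3u),\qquad\cE'=\cN_\Delta\cap B(\tilde g,2u).
\]
By \eqref{eq:count}, $|\cE|\le e^{CK_0}$, and the new point is within $u/2$ of $f^*$. After at most $2N$ rounds we obtain $\tilde g$ with $\|\tilde g-f^*\|\le4C_0\sigma$. The total failure probability is at most $(2N+1)e^{-cN}\le e^{-K}/4$, after decreasing the constant in the condition $K\le cN$.

\paragraph{Step 4: the tournament.}
The finite set $\cN'=\cN_r\cap B(\tilde g,8C_0\sigma)$ has diameter at most $L_0\sigma$. It contains a point $g^*\in\cN_r$ within $r$ of $f^*$, which we fix in advance. For $g\in\cN'$, let $D(g)$ be the largest distance from $g$ to a point of $\cN'$ selected against $g$ by the tests in (T), with $D(g)=0$ if there is none. Let $\hat g$ minimize $D$.

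Put $\delta_K=C\sigma\sqrt{K/N}$ with $C$ large. By (T) and \eqref{eq:count}, $g^*$ is selected against every $g\in\cN_r$ with $\delta_K\le\|g-g^*\|\le L_0\sigma$, except with probability
\[
\sum_{j\ge0}\big(2^{j+3}\delta_K/r\big)^{2C_1K_0}\exp\big(-c_14^jC^2K\big)\le e^{-K}/4 .
\]
Here we used $K_0\log(K/K_0)\le K$. On that event $D(g^*)<\delta_K$, while $D(g)\ge\delta_K$ whenever $\|g-g^*\|\ge\delta_K$. Thus $\|\hat g-f^*\|\le\delta_K+r$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:main}}

We apply Proposition~\ref{prop:agg} with $S=F$ and $r=8\sigma\sqrt{AK_0/N}$. Let $\hat f_{\rm G}$ be the Gaussian estimator; its accuracy is $r/8$. Throughout, $\xi$ is a standard Gaussian variable independent of $G$.

\paragraph{Condition (E).}
For $f\in F$, the law of $X=G$, $Y=f(X)+\sigma\xi$ belongs to the Gaussian model. If $\|f-g\|\le r$, the Kullback--Leibler divergence between the samples associated with $f$ and $g$ is at most $Nr^2/(2\sigma^2)=32AK_0$. By Fano's inequality, an $(r/4)$-separated subset of $F\cap B(g,r)$ with $M$ points satisfies
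\[
(1-e^{-5})\log M\le32AK_0+\log2 .
\]
For $u\ge r$, the homothety with center $g$ and ratio $r/u$ maps $F\cap B(g,u)$ into $F\cap B(g,r)$. This gives (E) with $C_1=33A$.

\paragraph{A Gaussian test.}
Fix $g,g'\in F$ at distance $\delta\in[Lr,L_0\sigma]$, where $L\ge1600\theta^4$ will be chosen later. Put $s=\sigma/3$ and define two subsets of $B(0,s)$:
\begin{align*}
\cM_0&=\{m:\ \exists f\in F\cap B(g,r),\ \forall p\in F,\ \ip{m,p-f}\le r\|p-f\|\},\\
\cM_1&=\{m:\ \exists f\in F\cap B(g',r),\ \forall p\in F\cap B(g,5r),\ \ip{m,f-p}\ge24r\delta\}.
\end{align*}
For $\|m\|\le s$, let $P_m$ be the law of
\[
X=G+\xi m/s,\qquad Y=g(X)+s\xi .
\]
Under $P_m$ we have $\|h\|^2\le\|h\|^2_{L^2}\le2\|h\|^2$ and $P_m\zeta^2\le R(g)=s^2$. Hence $P_m[\zeta^2h^2]\le6s^2\|h\|^2$, and $P_m$ belongs to the Gaussian model.

Its risk is $R(g+h)=(s-\ip{h,m}/s)^2+\|h\|^2$. Let $p_m=g+h_m$ be the minimizer over $F$, and put $\kappa=1-\ip{h_m,m}/s^2$. The first order condition is
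\begin{equation}\label{eq:foc}
\kappa\ip{m,p-p_m}\le\ip{h_m,p-p_m}\qquad\text{for all }p\in F .
\end{equation}
Taking $p=g$ gives $\|h_m\|^2\le\kappa(1-\kappa)s^2$. Since also $(1-\kappa)^2s^2\le\|h_m\|^2$, we get $\kappa\in[1/2,1]$. Now take for $p$ the function $f$ in the definition of $\cM_0$ or $\cM_1$.
\begin{itemize}
\item If $m\in\cM_0$, then $\ip{h_m,p_m-f}\le r\|p_m-f\|$. As $h_m=(p_m-f)+(f-g)$, this gives $\|p_m-f\|\le2r$ and $\|h_m\|\le3r$.
\item If $m\in\cM_1$, then $\|h_m\|>5r$. Otherwise \eqref{eq:foc} would give $12r\delta\le5r(\delta+6r)$, which is false.
\end{itemize}
So the test $\|\hat f_{\rm G}-g\|>4r$, run on $N$ draws from $P_m$, separates $\cM_0$ from $\cM_1$ with errors at most $e^{-K_0}$.

These draws can be simulated from $m+\epsilon G$, where $\epsilon^2=s^2/(5N)$. Indeed, draw $\xi_1,\dots,\xi_N$ and put $V=\sum_i\xi_i^2$. Given the $\xi_i$, the statistic $s\sum_i\xi_iX_i/V$ is sufficient for $m$ and is distributed as $m+sG/\sqrt V$. When $V\le5N$ it is obtained by adding noise to $m+\epsilon G$, and $\mathbb P(V>5N)\le e^{-N}$. We thus have a test based on $m+\epsilon G$ with errors at most $2e^{-K_0}$.

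By sufficiency again, $m+\epsilon G/\sqrt k$ can be split into $k$ independent copies of $m+\epsilon G$. A majority vote gives a test based on $m+\epsilon G/\sqrt k$ with errors at most
\begin{equation}\label{eq:boost}
2^k(2e^{-K_0})^{k/2}\le e^{-kK_0/4}.
\end{equation}

\paragraph{Feeding the data to this test.}
Put $\beta=800\theta^2$, $\Lambda=4\theta^3L_0$, $\tau=\beta r/\delta$ and $\Omega=\{x:|g'(x)-g(x)|\le\Lambda\sigma\}$. From each observation compute
\[
Z=\tau\,(Y-g(X))\,\mathbf 1_\Omega(X)\,(e_j(X))_j .
\]
Suppose that $g^*\in\{g,g'\}$ is within $r$ of $f^*$. For the analysis only, let
\[
\Omega^\circ=\Omega\cap\{x:|f^*(x)-g^*(x)|\le\Lambda\sigma\},
\]
and define $Z^\circ$ from a clean observation in the same way as $Z$, with $\Omega^\circ$ in place of $\Omega$. On $\Omega^\circ$ we have $|f^*-g|\le2\Lambda\sigma$. Therefore
\begin{equation}\label{eq:mom2}
\E\ip{Z^\circ,h}^2\le(3\tau\theta\Lambda\sigma)^2\|h\|^2,\qquad P(X\notin\Omega^\circ)^{1/2}\le\frac{2\theta\delta}{\Lambda\sigma}\le\frac1{2\theta^2}.
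\end{equation}
The mean $m$ of $Z^\circ$ satisfies
\begin{equation}\label{eq:mean}
\ip{m,h}=\tau P[\zeta h]-\tau P[\zeta h\mathbf 1_{X\notin\Omega^\circ}]+\tau P[(f^*-g)h\mathbf 1_{\Omega^\circ}].
\end{equation}
In absolute value, the three terms are at most
\[
\frac{\beta\sigma}L\|h\|,\qquad \frac{2\theta\beta r}{\Lambda}\|h\|\le\frac r2\|h\|,\qquad\tau\theta^2\|f^*-g\|\,\|h\|\le2\theta^2\beta r\|h\| .
\]
In particular $\|m\|\le s$.

If $g^*=g$, the third term is at most $\theta^2\beta r\|h\|/L\le r\|h\|/2$. The first is nonpositive for $h\in F-f^*$. Hence $m\in\cM_0$, with $f=f^*$.

If $g^*=g'$, put $v=f^*-g$, so that $\delta/2\le\|v\|\le2\delta$. Assumption~\ref{a3} and \eqref{eq:mom2} give
\[
P[v^2\mathbf 1_{\Omega^\circ}]\ge\big(P[|v|\mathbf 1_{\Omega^\circ}]\big)^2\ge\Big(\frac{\|v\|}\theta-\frac{\theta\|v\|}{2\theta^2}\Big)^2\ge\frac{\delta^2}{16\theta^2}.
\]
Let $p\in F\cap B(g,5r)$ and $h=f^*-p=v+(g-p)$, so that $\|h\|\le2\delta$. The first term of \eqref{eq:mean} is nonnegative and the second is at least $-r\delta$. The third is at least
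\[
\tau\Big(\frac{\delta^2}{16\theta^2}-10\theta^2r\delta\Big)\ge\frac{\tau\delta^2}{32\theta^2}=25r\delta .
\]
Hence $m\in\cM_1$, again with $f=f^*$.

\paragraph{Condition (T).}
Let $c_2=(81\beta\theta\Lambda)^{-2}$, $k=\lfloor c_2\delta^2/r^2\rfloor$ and $Q=kK_0/4$. For $L$ large,
\[
N\ge Q\ge\frac{c_2N\delta^2}{512A\sigma^2}\ge\frac{c_2L^2K_0}8 .
\]
By \eqref{eq:mom2}, $\E\ip{Z^\circ,h}^2\le N(\epsilon^2/k)\|h\|^2/16$. Lemma~\ref{lem:robust} therefore applies to the test in \eqref{eq:boost}.

The number of clean observations with $Z\ne Z^\circ$ is binomial, with mean at most $N\theta^2r^2/(\Lambda\sigma)^2\le64AK_0$. For $L$ large, it exceeds $Q/8$ with probability at most $e^{-Q/8}$. We count these observations as additional outliers. The test then selects $g^*$ whenever $|\cO|\le Q/8$, except with probability
\[
36e^{-Q/2}+e^{-Q/8}\le e^{-Q/16}.
\]
This is (T), and Proposition~\ref{prop:agg} completes the proof. \qed

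\subsection{Proof of Theorem~\ref{thm:width}}

\paragraph{Localization and condition (E).}
In case (b), we claim that
\begin{equation}\label{eq:compat}
\Psi(f-g)\le\rho\max(1,\|f-g\|/r)\qquad\text{for all }f,g\in S .
\end{equation}
Suppose that $\lambda=\Psi(f-g)/\rho$ exceeds this maximum. The subgradient inequality gives $\Psi(f)-\Psi(g)\ge z(f-g)-\rho/10$ for every $z\in\Gamma_g(\rho)$. The sparsity equation at $g$, applied to $g+(f-g)/\lambda\in F$, then yields
\[
\Psi(f)-\Psi(g)\ge(4\lambda/5-1/10)\rho>0 .
\]
Exchanging $f$ and $g$ gives a contradiction.

Let $g\in S$ and $u\ge r$. The homothety with center $g$ and ratio $r/u$ maps $S\cap B(g,u)$ into $F\cap B(g,r)$ in case (a), and into $B_{\rm reg}(g,\rho,r)$ in case (b). Hence $\gamma_N(S\cap B(g,u))\le u\sqrt{K_0}$. Moving the approximating points into the set, we obtain maps $\pi_n$ from $S\cap B(g,u)$ to itself, each taking at most $2^{2^n}$ values, with
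\begin{equation}\label{eq:chain}
\sum_{2^n\le N}2^{n/2}\|f-\pi_nf\|\le3u\sqrt{K_0}\qquad\text{for all }f\in S\cap B(g,u).
\end{equation}
Choosing $36K_0\le2^n\le72K_0$ gives (E).

\begin{Lemma}\label{lem:chain}
Let $g\in S$, $u\ge r$, $v\in F$ and $K_0\le Q\le N/1000$. There are statistics $\hat m_g(f)$, $f\in S\cap B(g,u)$, taking finitely many values as $f$ varies, such that with probability at least $1-e^{-2Q}$, whenever $|\cO|\le Q$,
\[
\sup_f\big|\hat m_g(f)-P[\zeta(f-g)]\big|\le Cu\big(\sigma\sqrt{Q/N}+\|v-f^*\|\big).
\]
\end{Lemma}

\begin{proof}
Let $n_0$ be minimal with $2^{n_0}\ge Q$, and let $n_1$ be maximal with $2^{n_1}\le N/200$. Put $h_{n_0}=\pi_{n_0}f-g$, and $h_n=\pi_nf-\pi_{n-1}f$ for $n_0<n\le n_1$. With $J_n=100\cdot2^n+1$, define
\[
\hat m_g(f)=\sum_{n=n_0}^{n_1}\MOM_{J_n}\big((Y-v)h_n\big).
\]
There are at most $2^{2^{n+1}}$ possible values of $h_n$, and $\sum_{n\ge n_0}2^{2^{n+1}}e^{-4\cdot2^n}\le e^{-2Q}$. By Lemma~\ref{lem:block} and the remark after it, outside an event of this probability every median is within
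\[
C\big(\sigma2^{n/2}/\sqrt N+\|v-f^*\|\big)\|h_n\|
\]
of $P[\zeta h_n]$. By \eqref{eq:chain}, $\sum_n2^{n/2}\|h_n\|\le Cu\sqrt Q$, and so $\sum_n\|h_n\|\le Cu$. The remainder satisfies $|P[\zeta(f-\pi_{n_1}f)]|\le\sigma\|f-\pi_{n_1}f\|\le C\sigma u\sqrt{K_0/N}$.
\end{proof}

\paragraph{Condition (T).}
Let $g,g'\in S$, $h=g'-g$ and $\delta=\|h\|\in[Lr,L_0\sigma]$. Put $v=(g+g')/2$ and $Q=c_1N\delta^2/\sigma^2$, and let $J$ be the smallest odd integer above $50Q$. We choose $c_1$ small and then $L$ large. Then $K_0\le Q\le N/1000$, and the block size $b$ satisfies $b\ge480\theta^4$ and $\sigma/\sqrt b\le C\sqrt{c_1}\,\delta$.

Using Lemma~\ref{lem:chain} with $u=r$, select $g'$ if and only if
\[
T=\MOM_J\big((Y-v)h\big)+\max_f\hat m_{g'}(f)-\max_f\hat m_g(f)>0 .
\]
The statistic $T$ is antisymmetric in $(g,g')$, so it suffices to show that $T<0$ when $\|g-f^*\|\le r$. Since $(Y-v)h=(Y-g)h-h^2/2$, Lemmas~\ref{lem:block} and~\ref{lem:chain} give, with probability at least $1-3e^{-2Q}\ge 1-e^{-Q}$,
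\begin{align*}
\MOM_J\big((Y-v)h\big)&\le P[\zeta(g'-g)]-\frac{\delta^2}{32\theta^2}+C\sqrt{c_1}\,\delta^2+Cr\delta,\\
\max_f\hat m_{g'}(f)&\le\sup_{f\in F}P[\zeta(f-g')]+Cr\delta,\\
\max_f\hat m_g(f)&\ge P[\zeta(f^*-g)]-Cr\delta .
\end{align*}
In $T$, the terms involving $\zeta$ add up to $\sup_{f\in F}P[\zeta(f-f^*)]\le0$. Hence $T<0$, which proves (T).

\paragraph{The excess risk.}
Proposition~\ref{prop:agg} gives $\hat g\in\cN_r$ with $\|\hat g-f^*\|\le u:=C\sigma\sqrt{K/N}$. By \eqref{eq:count}, $|\cN_r\cap B(f^*,u)|\le e^{C'K}$ for some constant $C'\ge2$. Apply Lemma~\ref{lem:chain} to every $g$ in this set, with $v=g$ and $Q=C'K$. All the conclusions hold together with probability at least $1-e^{-K}/2$.

Let $\hat f$ maximize $\hat m_{\hat g}$ over $S\cap B(\hat g,u)$, a set that contains $f^*$. Then $\|\hat f-f^*\|\le2u$ and $P[\zeta(f^*-\hat f)]\le Cu^2$. Consequently
\[
R(\hat f)-R(f^*)=\|\hat f-f^*\|_{L^2}^2+2P[\zeta(f^*-\hat f)]\le Cu^2 .
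\]
The bound on $\Psi(\hat f-f^*)$ follows from \eqref{eq:compat}. \qed

\appendix

\section{Examples of applications}\label{sec:examples}

\subsection{Sparse regression}

Let $F$ be the class of linear forms on $\R^d$, with the Euclidean norm and $\Psi=\|\cdot\|_1$. Take $K_0=Cs\log(ed/s)$ and $\rho=10\sqrt s\,r$. Let $S$ be the set of vectors within $\ell_1$-distance $\rho/20$ of an $s$-sparse vector. This set is $K_0$-flat.

If $\|h\|_1=\rho$ and $\|h\|_2\le r$, a subgradient $z$ at an $s$-sparse vector achieves $z(h)\ge\rho-2\sqrt s\,r=4\rho/5$, so the sparsity equation holds. Moreover $w(\rho B_1^d\cap rB_2^d)\le Cr\sqrt{s\log(ed/s)}$; see \cite{LeM}. Theorem~\ref{thm:width} and interpolation give, for $t^*\in S$ and $|\cO|\le K_0\le cN$, with probability at least $1-e^{-K_0}$,
\[
\|\hat t-t^*\|_p\le C\sigma s^{1/p}\sqrt{\log(ed/s)/N}\qquad(1\le p\le2).
\]
For known $s$, this is the MOM-LASSO bound of \cite{LL} without its assumption of $\log d$ subgaussian moments on the design. For exactly sparse vectors, see \cite{Dep}.

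\subsection{A class for which widths are not sharp}

Let $F=\R\times(\sigma/\sqrt N)B_2^N$. Least squares on the first coordinate alone shows that $5$ is an $A$-Gaussian level, with $A$ absolute. Without outliers, Theorem~\ref{thm:main} gives a squared error of order $\sigma^2/N$. On the other hand, $w(F\cap B(0,r))\ge c\sigma$ for all $r\ge\sigma/\sqrt N$. The fixed points of \cite{BM}, and those of \cite{LL} for a Gaussian design with independent noise of variance $\sigma^2$, therefore give no better than $\sigma^2/\sqrt N$.

\section{Minimax optimality of Theorems~\ref{thm:main} and~\ref{thm:width}}\label{sec:optimality}

\subsection{The Gaussian width is necessary for prediction}

Related lower bounds by the global width are known for mean estimation \cite{DL} and for linear stochastic optimization \cite{YY}.

\begin{Proposition}\label{prop:lower}
Let $\dim H\le N$ and $r^2\ge\sigma^2/N$. Suppose that an estimator with values in $F$ has excess risk at most $r^2$, with probability at least $0.99$, under every law in the Gaussian model. Then, for an absolute constant $C$,
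\[
w(F\cap B(g,r))\le C\sqrt N r^2/\sigma\qquad\text{for all }g\in F .
\]
\end{Proposition}

By convexity and the majorizing measure theorem, condition (a) of Theorem~\ref{thm:width} then holds at a radius of order $r$. That theorem is thus optimal for proper prediction in dimension at most $N$.

\begin{proof}
By translation, assume $g=0$. Put $s=\sigma/3$ and $\epsilon=s/(10\sqrt N)$. Draw $\mu\sim N(0,\epsilon^2\mathrm{Id})$, and let $X$ be standard Gaussian and $Y=\ip{\mu,X}+s\xi$. With probability at least $0.99$ we have $\|\mu\|\le s$, and then this law belongs to the Gaussian model.

The design matrix $\mathbb X$ has operator norm at most $10\sqrt N$ except with probability $e^{-32N}$. On that event the outputs can be simulated from $W=\mu+\epsilon G$, by adding to $\mathbb XW$ a Gaussian noise of covariance $s^2\mathrm{Id}-\epsilon^2\mathbb X\mathbb X^\top$. We obtain a randomized function $\hat f\in F$ of $W$ such that, with probability at least $0.97$,
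\[
\Phi(\mu)-2\ip{\mu,\hat f}+\|\hat f\|^2\le r^2,\qquad\text{where}\quad\Phi(x)=\sup_{f\in F}\big(2\ip{x,f}-\|f\|^2\big).
\]
Write $\mu=a+b$ with $a=W/2$. The vectors $a$ and $b$ are independent with law $N(0,\epsilon^2\mathrm{Id}/2)$, and $b$ is independent of $(a,\hat f)$. So the same inequality holds for $a-b$ with the same probability. Adding the two and using $\hat f\in F$, we get, with probability at least $0.94$,
\[
\Phi(a+b)+\Phi(a-b)\le2\Phi(a)+2r^2 .
\]

The function $\Phi$ is convex and vanishes at $0$, so $\Phi(\sqrt2x)\ge\sqrt2\,\Phi(x)$. Its gradient is $2\Pi x$, where $\Pi$ is the projection onto $F$, and $\|\Pi x\|^2\le\Phi(x)$. Hence $\sqrt\Phi$ is $1$-Lipschitz. Let $z$ be the median of $\sqrt{\Phi(a)}$. Since $a\pm b$ have the law of $\sqrt2a$, the medians of $\sqrt{\Phi(a\pm b)}$ are at least $2^{1/4}z$.

By Gaussian concentration, all three variables are within $3\epsilon$ of their medians with probability at least $0.99$. Therefore $2^{1/4}z-3\epsilon\le z+3\epsilon+r$. This gives $z\le Cr$ and $\E\Phi(a)\le Cr^2$. Finally,
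\[
\sqrt2\,\epsilon\,w(F\cap B(0,r))\le\E\Phi(a)+r^2 . \qedhere
\]
\end{proof}

\subsection{The norm has to be known}

The next construction is in the spirit of the counterexample of \cite{DKRZ} for classification.

\begin{Proposition}\label{prop:norm}
For all large $N$ there are a convex class $F$ and laws $P_1,\dots,P_d$ with the following properties.
\begin{enumerate}
\item Each $P_j$ satisfies Assumptions~\ref{a1}--\ref{a3} for $\|\cdot\|=\|\cdot\|_{L^2(P_j)}$, $\theta=2$ and $\sigma=1$. The $L^4$ and $L^2$ norms are equivalent on $\mathrm{span}(F)$, and $w(F)\le C$.
\item For every estimator that does not depend on $j$, proper or not, there is a $j$ such that $\|\hat f-f^*\|^2_{L^2(P_j)}\ge1/4$ with probability at least $1/4$, even without outliers.
\end{enumerate}
\end{Proposition}

When the norm is given, Theorem~\ref{thm:width} applies with $K_0=C\sqrt N$ and yields a squared error $CN^{-1/2}$. For Gaussian data with the same covariances, \cite{LL} gives a vanishing error without knowledge of $j$. Neither of our theorems can therefore hold for an unknown norm.

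\begin{proof}
Let $d=\lceil e^{N^2}\rceil$ and let $F$ be the convex hull of the coordinate functions on $\R^d$. Put $p=N^{-4}$. Let $\nu$ be the symmetric law with mass $p$ at each of $\pm1$ and the remaining mass at $\pm1/N$. Under $P_j$, the output $Y$ is a uniform sign, $X_j=Y$, and the other coordinates are i.i.d.\ with law $\nu$, independent of $Y$. Then $f^*(x)=x_j$ and $\zeta=0$.

The coordinates are independent and symmetric, with kurtosis at most $3$. Hence every linear form satisfies $\|h\|_{L^4}^4\le3\|h\|_{L^2}^4$, and so $\|h\|_{L^2}\le\sqrt3\|h\|_{L^1}$. Also $w(F)\le1+C\sqrt{\log d}/N\le C$. This proves the first claim.

Let $P_0$ be the law under which all coordinates are i.i.d.\ with law $\nu$, independent of the uniform sign $Y$. For $n=N+1$, the density of $d^{-1}\sum_jP_j^{\otimes n}$ with respect to $P_0^{\otimes n}$ is
\[
\frac1d\sum_{j=1}^d\prod_{i=1}^n\frac{\mathbf 1\{X_{ij}=Y_i\}}p .
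\]
Under $P_0^{\otimes n}$ it has mean $1$ and variance at most $p^{-n}/d\to0$. The two laws are thus at total variation distance $o(1)$.

Let $\hat f$ be built from the first $N$ observations. Under $P_0^{\otimes n}$, the event $Y_n\hat f(X_n)\le0$ has probability at least $1/2$. For some $j$ it therefore has probability at least $0.45$ under $P_j^{\otimes n}$. Its conditional probability given the first $N$ observations is at most $\min(1,\|\hat f-f^*\|^2_{L^2(P_j)})$. This minimum then has expectation at least $0.45$, so it exceeds $1/4$ with probability at least $1/4$.
\end{proof}

\end{document}
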